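\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathbb{L}^2}

\title{A Direct Proof of the Stochastic Volterra Equation for the\\ Local Times of Spectrally Positive Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu proved that the local times of a spectrally positive stable process, taken at an inverse local time and read along the positive half line, form the unique non-negative weak solution of a stochastic Volterra equation driven by Poisson random measures. We give a short proof of the whole theorem. The equation is obtained by writing a martingale as the compensated sum of its jumps and then ordering these jumps by starting level instead of by time. No approximation or tightness argument is involved. Uniqueness follows from a bounded exponential martingale and one contraction in the supremum norm, without Girsanov's theorem or a non-explosion analysis. The proof uses neither self-similarity nor derivatives of the scale function.

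\medskip\noindent
\textit{MSC2020:} 60G52, 60J55, 60H20.\\
\textit{Keywords:} local time, stable process, stochastic Volterra equation, Poisson random measure, Ray--Knight theorem.
\end{abstract}

\section{Introduction}

The theorems of Ray \cite{Ray} and Knight \cite{Knight} identify Brownian local times, as functions of the level, with squared Bessel processes. In the presence of jumps the local times are no longer Markovian in the level \cite{EK}. For spectrally positive stable processes, Xu \cite{Xu} found that they obey a stochastic Volterra equation, and that this equation determines their law. Both halves of that proof require long chains of estimates. The aim of this paper is to prove the same theorem directly from textbook facts on L\'evy processes and point processes.

\subsection{Overview of main results}

Fix $\alpha\in(0,1)$, $b\ge0$ and $c>0$. Let $\xi$ be the L\'evy process with $\E[e^{-\lambda\xi(t)}]=e^{t\Phi(\lambda)}$, where
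\begin{equation}\label{Phi}
\Phi(\lambda)=b\lambda+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\nu(dy),\qquad \lambda\ge0,
\end{equation}
and $\nu(dy)=\frac{c\alpha(\alpha+1)}{\Gamma(1-\alpha)}y^{-\alpha-2}dy$, so that $\Phi(\lambda)=b\lambda+c\lambda^{1+\alpha}$. Put $\bar\nu(y)=\nu([y,\infty))$. The scale function $W$ is the continuous function that vanishes on $(-\infty,0]$ and has Laplace transform $1/\Phi$. We write $\nabla_yW(x)=W(x)-W(x-y)$.

Let $L(x,t)$ be the local time of $\xi$ at level $x$ and time $t$, and let $\tau(\zeta)=\inf\{t\ge0:L(0,t)\ge\zeta\}$. Denote by $L^\xi_\zeta$ the process $\{L(x,\tau(\zeta)):x\ge0\}$ under $\PP(\,\cdot\mid\tau(\zeta)<\infty)$. Xu's theorem characterizes its law by the stochastic Volterra equation (SVE)
\begin{equation}\label{SVE}
X(x)=\int_0^\infty\!\!\int_0^\zeta\nabla_yW(x)\,N_0(dy,dz)
+\int_0^x\!\!\int_0^\infty\!\!\int_0^{X(s)}\nabla_yW(x-s)\,\widetilde N(ds,dy,dz).
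\end{equation}
Here $N_0$ and $N$ are independent Poisson random measures (PRMs) on $(0,\infty)^2$ and $(0,\infty)^3$, with intensities $\bar\nu(y)\,dy\,dz$ and $ds\,\nu(dy)\,dz$, and a tilde denotes compensation. The full statement, which also covers the total local times when $b>0$, is Theorem~\ref{Main} below.

\subsection{Methodologies}

In \cite{Xu}, existence is obtained from a compound Poisson approximation. It combines a limit theorem of Lambert and Simatos \cite{LS}, branching and Hawkes representations, uniform resolvent bounds, tightness, and weak convergence of stochastic integrals. Uniqueness is deduced from a formula for Laplace functionals, which requires the global solvability of a singular nonlinear Volterra equation, together with H\"older estimates under changed measures. We replace these steps by three observations.

\begin{itemize}
\item Started from $a>0$, the process collects on average $\nabla_aW(x)$ units of local time at $x$ before hitting $0$. A jump from $s$ to $s+y$ raises this forecast by $\nabla_yW(x-s)$. The local time is the initial forecast plus the compensated sum of these corrections. This is already \eqref{SVE}, except that the jumps are ordered by time.

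\item Whatever $\xi$ does above a level $x$, it comes back exactly at $x$. So jumps starting above $x$ do not alter any forecast of what happens below $x$. It follows that ordering the jumps by level leaves their compensator unchanged.

\item If $X$ is a non-negative solution and $f\ge0$, the Doob martingale of $\int fX$ is non-negative, and the associated exponential martingale is bounded. This gives the Laplace functional of $X$ at $f+\Psi f$, where $\Psi f$ is of second order in $f$. Such test functions cover an open set, which is enough to determine the law.
\end{itemize}

\subsection{Related literature}

The equation and the theorem are due to Xu \cite{Xu}, who later treated processes with a Gaussian component \cite{Xu2}. No result of these two papers is used in our proofs.

Deriving Ray--Knight theorems from a Tanaka formula is a classical method for continuous processes; see Jeulin \cite{Jeulin} and \cite[Section XI.2]{RY}. Lemma~\ref{Level} is a version for jumps of the orthogonality argument used there. The idea of re-indexing the driving noise by the level is taken from A\"id\'ekon, Hu and Shi \cite{AHS}, and from Li, Li and Zhang \cite{LLZ}. These are the works closest to ours in method. They concern, respectively, perturbed reflecting Brownian motion and the height process of a L\'evy process, whose local times are Markovian in the level.

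Lemmas~\ref{Tanaka} and~\ref{Cross} are essentially known, and we include their short proofs. The first combines the Green function of the killed process \cite[Chapter 8]{Kyp} with a Tanaka formula in the spirit of Salminen and Yor \cite{SY}. For the second, see \cite{PPR,FPRW,CR}. Contreras and Rivero \cite{CR} used excursion theory to compute Laplace functionals of the local times, and left the stochastic equation aside.

The exponential local martingale in Section~\ref{Sec.Unique} is that of \cite{Xu}, adapted there from Abi Jaber, Larsson and Pulido \cite{ALP}. The simplification lies in using it only for small $f\ge0$.

\medskip\noindent
\textbf{\textit{Organization of this paper.}} Section~\ref{Sec.Prelim} lists the standard facts we need and states the theorem. Existence is proved in Section~\ref{Sec.Exist} and uniqueness in Section~\ref{Sec.Unique}. The appendix states two textbook representation theorems.

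\medskip\noindent
\textbf{\textit{Notation.}} We write $\PP_a$ for the law of $\xi$ started from $a$, $\PP=\PP_0$, and $T_x=\inf\{t\ge0:\xi(t)=x\}$. An integral $\int_u^v$ is over $(u,v]$. Let $\LL=L^2((0,\infty)^2,ds\,\nu(dy))$, with norm $\|\cdot\|$. Its elements are extended by zero to $s\le0$. The kernel of \eqref{SVE} is denoted by
\[
H_x(s,y)=\one_{\{s>0\}}\nabla_yW(x-s).
\]
It vanishes for $s\ge x$, and $\|H_x\|^2=\int_0^x\kappa(s)\,ds$ with $\kappa(s)=\int_0^\infty|\nabla_yW(s)|^2\nu(dy)$.

\section{Preliminaries and main results}\label{Sec.Prelim}

\subsection{Spectrally positive stable processes}

Let $(\F_t)$ be the usual augmentation of the natural filtration of $\xi$.

\medskip\noindent
\textit{Passage times} (\cite[Chapter VII]{Bertoin}, \cite[Chapter 8]{Kyp}). The process has no negative jumps and $\liminf_{t\to\infty}\xi(t)=-\infty$. Hence, from any $a\ge x$, the time $T_x$ is finite and is the first entrance time into $(-\infty,x]$. The function $W$ is non-decreasing, it is positive on $(0,\infty)$, and $\PP(\sup_t\xi(t)\le x)=bW(x)$. Since $W$ is continuous, it follows that
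\begin{equation}\label{Hit}
\PP(T_x<\infty)=1-bW(x),\qquad x\in\mathbb R.
\end{equation}
The definitions of $W$ and $\Phi$ give, for $\lambda>0$,
\begin{equation}\label{Lap}
\int_0^\infty e^{-\lambda x}\nabla_yW(x)\,dx=\frac{1-e^{-\lambda y}}{\Phi(\lambda)},
\qquad
\int_0^\infty(1-e^{-\lambda y})\bar\nu(y)\,dy=\frac{\Phi(\lambda)}{\lambda}-b.
\end{equation}
Comparing Laplace transforms, we get
\begin{equation}\label{Mean}
\int_0^\infty\nabla_yW(x)\bar\nu(y)\,dy=1-bW(x)\qquad\text{for a.e. }x>0.
\end{equation}
By Fatou's lemma, the left side is at most $1$ for every $x>0$.

\medskip\noindent
\textit{Local times} (\cite[Chapter V]{Bertoin}). The field $L$ is jointly continuous and satisfies the occupation formula $\int_0^t\phi(\xi(r))\,dr=\int_{\mathbb R}\phi(x)L(x,t)\,dx$ for Borel $\phi\ge0$. Each $L(x,\cdot)$ is an additive functional carried by $\{t:\xi(t)=x\}$. For $q>0$, the strong Markov property gives
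\begin{equation}\label{Res}
u^q(x):=\E\int_0^\infty e^{-qt}L(x,dt)=\E[e^{-qT_x}]\,u^q(0),\qquad 0<u^q(0)<\infty.
\end{equation}
The variable $\varrho:=L(0,\infty)$ is infinite if $b=0$. If $b>0$, then $\xi$ drifts to $-\infty$ and $\varrho$ is exponential with finite mean $u^0(0)$.

\medskip\noindent
\textit{Jumps.} The jumps $(t,\Delta\xi(t))$ form an $(\F_t)$-PRM $J$ with intensity $dt\,\nu(dy)$. Let $S$ be a stopping time and $A$ an $\F_S$-measurable level. The process spends zero time at $A$, so by the compensation formula a.s.\ no jump after $S$ starts from $A$. The jump times are exhausted by countably many stopping times. Therefore
\begin{equation}\label{Simple}
\text{a.s., no jump starts from a given level, and no two jumps start from the same level.}
\end{equation}

\noindent
\textit{Excursions} (\cite[Theorem IV.10 and Corollary IV.11]{Bertoin}, \cite[Chapter III]{Blu}). Write $w$ for an excursion away from $0$ and $\ell$ for its lifetime. Indexed by $L(0,\cdot)$, the excursions form a Poisson point process with characteristic measure $\n$, stopped at the first point with $\ell=\infty$ if there is one. That point has index $\varrho$. Under $\n$, the path is strong Markov at positive stopping times, with the transitions of $\xi$ killed at $T_0$. If $w_g$ is the excursion beginning at time $g$, then
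\begin{equation}\label{Master}
\E\sum_gF(g)\,\Gamma(w_g)=\n(\Gamma)\cdot\E\int_0^\infty F(t)\,L(0,dt)
\end{equation}
for every left-continuous adapted $F\ge0$ and measurable $\Gamma\ge0$.

\subsection{Main results}

We use the notion of solution in \cite{Xu}. Let $\zeta\ge0$ be a constant or an integrable random variable. A \emph{non-negative weak solution} of \eqref{SVE} is a continuous adapted process $X\ge0$ on a stochastic basis with filtration $(\G_x)_{x\ge0}$ such that:
\begin{itemize}
\item $\zeta$ and $N_0$ are independent and $\G_0$-measurable;
\item $N$ is a $(\G_x)$-PRM, and so is independent of $(\zeta,N_0)$;
\item \eqref{SVE} holds a.s.\ for each $x\ge0$, its first term being read as $\zeta$ at $x=0$.
\end{itemize}
The stochastic integral is defined for each $x$ up to a null set. With a suitable version of it, the equation then holds for all $x$ simultaneously.

\begin{theorem}[{Xu \cite[Theorem 2.1]{Xu}}]\label{Main}
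\leavevmode
\begin{enumerate}
\item[(1)] For every constant $\zeta\ge0$, the SVE \eqref{SVE} has a weak solution distributed as $L^\xi_\zeta$.
\item[(2)] Let $b>0$ and let $\zeta$ be exponential with mean $u^0(0)$. Then \eqref{SVE} has a weak solution distributed as $L^\xi_\infty:=\{L(x,\infty):x\ge0\}$.
\item[(3)] The law of a non-negative weak solution of \eqref{SVE} is determined by the law of $\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The formula for $\nu$ is never used below. The proof applies unchanged to any L\'evy process with exponent \eqref{Phi}, $b\ge0$ and $\int(y\wedge y^2)\nu(dy)<\infty$ that has unbounded variation and jointly continuous local times.
\end{remark}

\section{Stochastic Volterra equation for the local times}\label{Sec.Exist}

\subsection{Auxiliary lemmas}

We need three lemmas, which are proved in Section~\ref{Sec.Aux}. The first describes one passage down to $0$.

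\begin{lemma}\label{Tanaka}
Let $a,x>0$. Then $\E_a[L(x,T_0)]=\nabla_aW(x)$, $H_x\in\LL$, and $\PP_a$-a.s.
\begin{equation}\label{Eq.Tanaka}
L(x,T_0)=\nabla_aW(x)+\int_0^{T_0}\!\!\int_0^\infty H_x(\xi(t-),y)\,\widetilde J(dt,dy).
\end{equation}
\end{lemma}

The second says how such passages begin. Call $t$ a \emph{crossing time} if $\xi(t-)<0<\xi(t)$. After a crossing the path stays positive until it hits $0$, which it does in finite time. So an excursion has at most one crossing time $\sigma$, and if it has one then $\ell<\infty$. Set $\sigma=\infty$ if there is none.

\begin{lemma}\label{Cross}
\leavevmode
\begin{enumerate}
\item[(a)] $\n\big(\int_0^\ell\phi(w(t))\,dt\big)=\int_{\mathbb R}\phi(x)(1-bW(x))\,dx$ for Borel $\phi\ge0$.
\item[(b)] $\n(\sigma<\infty,\ w(\sigma)\in dy)=\bar\nu(y)\,dy$ on $(0,\infty)$.
\item[(c)] $\n$-almost every excursion avoids $(0,\infty)$ before $\sigma$.
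\end{enumerate}
\end{lemma}

To treat claims (1) and (2) together, we work under the unconditioned law $\PP$ and fix a constant $\zeta\in[0,\infty]$, with $\zeta<\infty$ if $b=0$. Put
\[
\tau=\tau(\zeta),\qquad \eta=L(0,\tau)=\zeta\wedge\varrho,\qquad X(x)=L(x,\tau),\quad x\ge0.
\]
Then $\E[\eta]<\infty$. The process $X$ is continuous, also on $\{\tau=\infty\}$, where $\xi$ is eventually negative. Define two point measures on $(0,\infty)^2$ by
\[
N^\circ=\sum_{t\text{ crossing time}}\delta_{(\xi(t),\,L(0,t))},
\qquad
\mu=\sum_{t\le\tau:\ \xi(t-)>0,\ \Delta\xi(t)>0}\delta_{(\xi(t-),\,\Delta\xi(t))}.
\]
By \eqref{Master} with $F=\one_{[0,\tau]}$ and Lemma~\ref{Cross}(a), every Borel $\phi\ge0$ vanishing on $(-\infty,0]$ satisfies
\begin{equation}\label{Occ}
\E\int_0^\infty\phi(s)X(s)\,ds=\E\int_0^\tau\phi(\xi(t))\,dt\le\E[\eta]\int_0^\infty\phi(s)\,ds.
\end{equation}
Hence
\[
I(H):=\int_0^\tau\!\!\int_0^\infty H(\xi(t-),y)\,\widetilde J(dt,dy)
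\]
defines a bounded linear map from $\LL$ to $L^2(\PP)$. If $H\in\LL$ is also integrable for $ds\,\nu(dy)$, then $I(H)$ is a difference of absolutely convergent integrals, and the occupation formula gives
\begin{equation}\label{Pathwise}
I(H)=\int H\,d\mu-\int_0^\infty\!\!\int_0^\infty H(s,y)X(s)\,\nu(dy)\,ds.
\end{equation}

Let $\G^\circ_x$ be generated by $\varrho$, $N^\circ$, $\{X(s):s\le x\}$ and the restriction of $\mu$ to $(0,x]\times(0,\infty)$. Let $(\G_x)$ be the usual augmentation of $(\G_x^\circ)$. The third lemma allows us to pass from time to level.

\begin{lemma}\label{Level}
The $(\G_x)$-compensator of $\mu$ is $X(s)\,ds\,\nu(dy)$.
\end{lemma}

\subsection{Proofs for Theorem~\ref{Main}(1)--(2)}

\textit{Step 1: the two PRMs.} The sets $\{\sigma<\infty\}$ and $\{\ell=\infty\}$ are disjoint up to an $\n$-null set, and a Poisson point process has independent restrictions to disjoint sets. By Lemma~\ref{Cross}(b), given $\varrho$, the measure $N^\circ$ is therefore a PRM with intensity $\one_{\{z<\varrho\}}\bar\nu(y)\,dy\,dz$. Take a PRM $N'$ with intensity $\bar\nu(y)\,dy\,dz$, independent of $\xi$, and set
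\[
N_0=N^\circ+\one_{\{z>\varrho\}}N'.
\]
This is a PRM with intensity $\bar\nu(y)\,dy\,dz$, independent of $\varrho$. Add $N'$ to $\G_0$; by independence, Lemma~\ref{Level} remains true. By that lemma, \eqref{Simple} and Theorem~\ref{Embed}, an extension of the basis carries a $(\G_x)$-PRM $N$ with intensity $ds\,\nu(dy)\,dz$ such that $\mu(ds,dy)=N(ds,dy,(0,X(s)])$. Thus \eqref{Pathwise} reads
\begin{equation}\label{TimeLevel}
I(H)=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^{X(s)}H(s,y)\,\widetilde N(ds,dy,dz).
\end{equation}
By \eqref{Occ}, both sides are bounded linear maps from $\LL$ to $L^2(\PP)$. Integrable functions are dense in $\LL$, so \eqref{TimeLevel} holds for every $H\in\LL$.

\medskip\noindent
\textit{Step 2: summing over the crossings.} Enumerate the crossing times before $\tau$, without repetition and in any order, by stopping times $S_1,S_2,\dots$ with values in $(0,\infty]$. Indices with $S_k=\infty$ are ignored. Let $D_k$ be the first zero of $\xi$ after $S_k$. We have $t<\tau$ if and only if $L(0,t)<\zeta$, and $L(0,\cdot)$ is constant on $[S_k,D_k]$. So Lemma~\ref{Cross}(c) shows that $\{t<\tau:\xi(t)>0\}$ is the disjoint union of the intervals $[S_k,D_k)$.

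Fix $x>0$. By the strong Markov property at $S_k$ and \eqref{Eq.Tanaka},
\[
L(x,D_k)-L(x,S_k)=\nabla_{\xi(S_k)}W(x)+\int_{S_k}^{D_k}\!\!\int_0^\infty H_x(\xi(t-),y)\,\widetilde J(dt,dy).
\]
Sum over $k$. The left sides add up to $X(x)$. The first terms on the right add up to the integral of $\nabla_yW(x)$ against $N^\circ$ over $\{z<\zeta\}$. Since $H_x\in\LL$, the isometry, \eqref{Occ} and dominated convergence show that the stochastic integrals add up in $L^2(\PP)$ to $I(H_x)$. Hence, a.s.,
\[
X(x)=\int_0^\infty\!\!\int_0^\eta\nabla_yW(x)\,N_0(dy,dz)+I(H_x).
\]
By \eqref{TimeLevel}, this is \eqref{SVE} with $\eta=\zeta\wedge\varrho$ in place of $\zeta$. Also $X(0)=\eta$.

\medskip\noindent
\textit{Step 3: conclusion.} If $b>0$ and $\zeta=\infty$, then $\eta=\varrho$ and $X=L^\xi_\infty$, which proves (2). If $\zeta<\infty$, the event $\{\tau<\infty\}$ equals $\{\varrho>\zeta\}$ a.s. This event has positive probability, belongs to $\G_0$ and is independent of $N_0$. Conditioning on it therefore preserves the law of $N_0$, the $(\G_x)$-Poisson property of $N$, and the stochastic integrals. After conditioning, $\eta=\zeta$ and $X$ is distributed as $L^\xi_\zeta$. This proves (1). \qed

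\subsection{Proofs for auxiliary lemmas}\label{Sec.Aux}

\begin{proof}[Proof for Lemma~\ref{Tanaka}]
For $\lambda>0$, stop the martingale $e^{-\lambda\xi(t)}-\Phi(\lambda)\int_0^te^{-\lambda\xi(r)}dr$ at $T_0\wedge t$ and let $t\to\infty$. As $\xi\ge0$ up to $T_0$, we get
\[
1-e^{-\lambda a}=\Phi(\lambda)\int_0^\infty e^{-\lambda x}\,\E_a[L(x,T_0)]\,dx.
\]
By \eqref{Lap}, $\E_a[L(x,T_0)]=\nabla_aW(x)$ for a.e.\ $x>0$. Continuity of $L$ and Fatou's lemma give $\E_a[L(x,T_0)]\le W(x)$ for all $a,x>0$. By the Markov property,
\[
\E_a[L(x,T_0)^2]=2\,\E_a\!\int_0^{T_0}\!\big(L(x,T_0)-L(x,t)\big)L(x,dt)
=2\,\E_a[L(x,T_0)]\,\E_x[L(x,T_0)]\le2W(x)^2.
\]
So $x\mapsto\E_a[L(x,T_0)]$ is continuous by uniform integrability, and it equals $\nabla_aW(x)$ for every $x>0$.

The Markov property now identifies the square-integrable martingale
\[
\E_a[L(x,T_0)\mid\F_t]=L(x,t\wedge T_0)+W(x)-W\big(x-\xi(t\wedge T_0)\big).
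\]
At an atom $(t,y)$ of $J$ it jumps by $\one_{\{t\le T_0\}}H_x(\xi(t-),y)$. This predictable function thus agrees, at every atom of $J$, with the integrand provided by Theorem~\ref{MRT}. By the compensation formula the two agree $\PP_a\otimes dt\otimes\nu$-a.e., and \eqref{Eq.Tanaka} follows.

Finally, apply the isometry to \eqref{Eq.Tanaka} with $a=x$. Since $\E_x[L(s,T_0)]=W(s)$ for $0<s\le x$,
\[
2W(x)^2\ge\E_x\int_0^{T_0}\kappa(x-\xi(t))\,dt=\int_0^xW(s)\kappa(x-s)\,ds\ge W(x/2)\,\|H_{x/2}\|^2.
\]
As $x>0$ is arbitrary, every $H_x$ belongs to $\LL$.
\end{proof}

\begin{proof}[Proof for Lemma~\ref{Cross}]
Let $q>0$. Apply \eqref{Master} with $F(t)=e^{-qt}$, then the occupation formula and, in the second line, the compensation formula for $J$:
\begin{align*}
u^q(0)\,\n\Big(\int_0^\ell e^{-qt}\phi(w(t))\,dt\Big)
&=\E\int_0^\infty e^{-qt}\phi(\xi(t))\,dt=\int_{\mathbb R}\phi(x)u^q(x)\,dx,\\
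u^q(0)\,\n\big(e^{-q\sigma}\phi(w(\sigma));\sigma<\infty\big)
&=\E\sum_{t\text{ crossing}}e^{-qt}\phi(\xi(t))
=\int_{-\infty}^0u^q(s)\,ds\int_{-s}^\infty\phi(s+y)\,\nu(dy).
\end{align*}
Divide by $u^q(0)$ and let $q\downarrow0$. By \eqref{Res} and \eqref{Hit}, the ratio $u^q(x)/u^q(0)$ increases to $1-bW(x)$, which is $1$ for $x\le0$. The first line gives (a). The second gives (b), because $\int_{-\infty}^0ds\int_{-s}^\infty\phi(s+y)\nu(dy)=\int_0^\infty\phi(y)\bar\nu(y)\,dy$.

For (c), take $\phi(x)=e^{-x}\one_{\{x>0\}}$. By the Markov property at $\sigma$, part (b), Lemma~\ref{Tanaka} and \eqref{Mean},
\[
\n\Big(\int_\sigma^\ell\phi(w(t))\,dt;\ \sigma<\infty\Big)
=\int_0^\infty\bar\nu(y)\,dy\int_0^\infty e^{-x}\nabla_yW(x)\,dx
=\int_0^\infty e^{-x}(1-bW(x))\,dx.
\]
By (a), this finite number is all of $\n(\int_0^\ell\phi(w(t))\,dt)$. So $\n$-almost every excursion spends zero time in $(0,\infty)$ before $\sigma$. Being right-continuous, it does not visit $(0,\infty)$ before $\sigma$.
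\end{proof}

\begin{proof}[Proof for Lemma~\ref{Level}]
Let $0\le x<x'$, let $B$ be a Borel set with $\nu(B)<\infty$, and put $H=\one_{(x,x']\times B}$. It suffices to prove that
\begin{equation}\label{Orth}
\E[Z\,I(H)]=0\qquad\text{for every bounded $\G^\circ_x$-measurable $Z$.}
\end{equation}
Indeed, by \eqref{Pathwise}, the process $\mu((0,x]\times B)-\nu(B)\int_0^xX(s)\,ds$ is then a $(\G^\circ_x)$-martingale. It is right-continuous, hence also a $(\G_x)$-martingale.

Let $M(t)=\E[Z\mid\F_t]$, taken c\`adl\`ag. We claim that $M$ does not jump at any time $t$ with $\xi(t-)>x$. Fix a rational $r\ge0$ and let
\[
D=\inf\{t\ge r:\xi(t)\le x\}<\infty.
\]
During $(r,D]$ no local time accumulates at levels $\le x$ and, by \eqref{Simple}, no jump starts from a level $\le x$. In particular $L(0,D)=L(0,r)$. So on $\{\tau>r\}$, the time $\tau-D$ is the inverse local time of the path $\xi(D+\cdot)$ at $\zeta-L(0,r)$. Consequently each generator of $\G_x^\circ$, and hence $Z$, is a.s.\ a measurable function of the two paths
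\[
\{\xi(t):t\le r\}\qquad\text{and}\qquad\{\xi(D+t):t\ge0\}.
\]
There are no negative jumps, so $\xi(D)=\xi(r)\wedge x$. By the strong Markov property at $D$, the variable $M(D)=\E[Z\mid\F_D]$ is therefore $\F_r$-measurable. Thus $M(t\wedge D)=\E[M(D)\mid\F_t]=M(D)$ for $t\ge r$, that is, $M$ is constant on $[r,D]$. Almost surely this holds for all rational $r$. Any $t$ with $\xi(t-)>x$ lies in one of the intervals $(r,D]$, and the claim follows.

The martingale $A(t)=\int_0^{t\wedge\tau}\int_0^\infty H(\xi(u-),y)\,\widetilde J(du,dy)$ is square-integrable, has finite variation, and jumps only when $\xi(t-)>x$. Hence $[M,A]=\sum\Delta M\,\Delta A=0$, and $\E[Z\,I(H)]=\E[M(\infty)A(\infty)]=0$. This is \eqref{Orth}.
\end{proof}

\section{Laplace functionals and weak uniqueness}\label{Sec.Unique}

Throughout this section $R>0$ is fixed and arbitrary.

\subsection{Nonlinear Volterra equation}

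For a bounded Borel function $f$ on $[0,R]$, and for $s\in[0,R]$ and $y>0$, put
\[
h_f(s,y)=\int_0^Rf(x)\nabla_yW(x-s)\,dx,
\qquad
\Psi f(s)=\int_0^\infty\big(e^{-h_f(s,y)}-1+h_f(s,y)\big)\,\nu(dy).
\]
The map $f\mapsto h_f$ is linear and preserves non-negativity. Since $\int_0^R\nabla_yW(x)\,dx=\int_{(R-y)^+}^RW(x)\,dx$,
\begin{equation}\label{hBound}
|h_f(s,y)|\le\|f\|_\infty\,W(R)\,(y\wedge R).
\end{equation}

\begin{lemma}\label{Fixed}
There exists $\delta>0$ such that every Borel function $g:[0,R]\to[\delta/2,\delta]$ equals $f+\Psi f$ for some Borel function $f:[0,R]\to[0,\delta]$.
\end{lemma}

\begin{proof}
Define $\delta$ by $\delta\,W(R)^2\int_0^\infty(y\wedge R)^2\nu(dy)=1/2$. Let $\mathcal B$ be the set of Borel functions from $[0,R]$ to $[0,\delta]$, which is complete for the supremum norm. For $u\ge0$, the derivative of $e^{-u}-1+u$ lies in $[0,u]$. So \eqref{hBound} gives
\[
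\|\Psi f_1-\Psi f_2\|_\infty\le\tfrac12\|f_1-f_2\|_\infty,\qquad f_1,f_2\in\mathcal B.
\]
Taking $f_2=0$ shows that $0\le\Psi f\le\delta/2$ on $\mathcal B$. Thus $f\mapsto g-\Psi f$ is a contraction of $\mathcal B$ into itself, and it has a fixed point.
\end{proof}

\subsection{Laplace functionals}

Now let $X$ be any non-negative weak solution of \eqref{SVE}, and let $V(x)$ be the first term on the right side of that equation. Then $V$ is non-negative and $\G_0$-measurable, and $\E[V(x)]\le\E[\zeta]$ by the bound following \eqref{Mean}.

\begin{lemma}\label{Dual}
For every bounded Borel function $f\ge0$ on $[0,R]$,
\begin{equation}\label{Eq.Dual}
\E\exp\Big\{-\int_0^R(f+\Psi f)(s)X(s)\,ds\Big\}=\E\exp\Big\{-\int_0^Rf(s)V(s)\,ds\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We first bound the mean of $X$. Let $\rho_n=\inf\{s:X(s)\ge n\}$, which tends to infinity by continuity, and let $m_n=\sup_{x\le R}\E[X(x);x<\rho_n]\le n$. On $\{x<\rho_n\}$, the stochastic integral in \eqref{SVE} is unchanged when its integrand is multiplied by $\one_{\{s\le\rho_n\}}$. The Cauchy--Schwarz inequality and the isometry give
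\[
m_n\le\E[\zeta]+\sqrt{m_n}\,\|H_R\|,\qquad\text{so}\qquad m_n\le2\E[\zeta]+\|H_R\|^2.
\]
Since $\|H_R\|<\infty$ by Lemma~\ref{Tanaka}, we conclude that $\sup_{x\le R}\E[X(x)]<\infty$.

Consequently $H\mapsto\int_0^R\int_0^\infty\int_0^{X(s)}H(s,y)\,\widetilde N(ds,dy,dz)$ is a bounded linear map from $\LL$ to $L^2(\PP)$. It therefore commutes with the Bochner integral $h_f=\int_0^Rf(x)H_x\,dx$. Integrating \eqref{SVE} against $f$, we find that the martingale
\[
Y(t)=\int_0^Rf(s)V(s)\,ds+\int_0^t\!\!\int_0^\infty\!\!\int_0^{X(s)}h_f(s,y)\,\widetilde N(ds,dy,dz),\qquad 0\le t\le R,
\]
has terminal value $Y(R)=\int_0^Rf(s)X(s)\,ds\ge0$. Hence $Y\ge0$ on $[0,R]$. By It\^o's formula, the process
\[
\mathcal E(t)=\exp\Big\{-Y(t)-\int_0^t\Psi f(s)X(s)\,ds\Big\}
\]
satisfies
\[
\mathcal E(t)=\mathcal E(0)+\int_0^t\!\!\int_0^\infty\!\!\int_0^{X(s)}\mathcal E(s-)\big(e^{-h_f(s,y)}-1\big)\,\widetilde N(ds,dy,dz).
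\]
It is a local martingale with values in $[0,1]$, hence a martingale. The equality $\E[\mathcal E(R)]=\E[\mathcal E(0)]$ is \eqref{Eq.Dual}.
\end{proof}

\subsection{Proof for Theorem~\ref{Main}(3)}

The right side of \eqref{Eq.Dual} depends only on $f$ and on the law of $\zeta$. By Lemma~\ref{Fixed}, the law of $\zeta$ therefore determines $\E\exp\{-\int_0^Rg(s)X(s)\,ds\}$ for every Borel function $g:[0,R]\to[\delta/2,\delta]$.

Let $0=x_0<\dots<x_d=R$, and take $g$ constant on each interval of this partition. We see that the Laplace transform of the non-negative random vector
\[
\Big(\int_{x_{i-1}}^{x_i}X(s)\,ds\Big)_{1\le i\le d}
\]
is determined on the cube $[\delta/2,\delta]^d$. It is real-analytic on $(0,\infty)^d$, so it is determined there too, and so is the law of the vector. Since $R$ and the partition are arbitrary, the law of the process $\int_0^{\cdot}X(s)\,ds$ is determined. The continuous process $X$ is its derivative, so the law of $X$ is determined. \qed

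\appendix
\section{Representation theorems for Poisson random measures}

\begin{theorem}[{\cite[Theorem III.4.34]{JS}}]\label{MRT}
Consider a L\'evy process without Gaussian part, with L\'evy measure $\nu$ and jump measure $J$. Every square-integrable martingale $M$ in its augmented natural filtration has the form
\[
M(t)=M(0)+\int_0^t\!\!\int U(r,y)\,\widetilde J(dr,dy),
\]
where $U$ is predictable and $\E\int_0^\infty\!\int U(r,y)^2\,\nu(dy)\,dr<\infty$. At an atom $(t,y)$ of $J$ one has $\Delta M(t)=U(t,y)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem II.7.4]{IW}}]\label{Embed}
On a stochastic basis, let $X\ge0$ be continuous and adapted, and let $\mu$ be an adapted point measure on $(0,\infty)^2$ with $\mu(\{s\}\times(0,\infty))\le1$ for all $s$. Suppose that $\mu((0,x]\times B)-\nu(B)\int_0^xX(s)\,ds$ is a martingale whenever $\nu(B)<\infty$, where $\nu$ is $\sigma$-finite. Then an extension of the basis carries a PRM $N$, relative to the extended filtration, with intensity $ds\,\nu(dy)\,dz$ on $(0,\infty)^3$, such that
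\[
\mu(ds,dy)=N\big(ds,dy,(0,X(s)]\big).
\]
\end{theorem}

This is the cited theorem for the map that sends $(y,z)$ to $y$ when $z\le X(s)$ and to the cemetery point otherwise. Concretely, each atom $(s,y)$ of $\mu$ receives an independent mark $z$, uniform on $(0,X(s))$, and the region $\{z>X(s)\}$ is filled with an independent PRM.

\end{document}
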